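\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\n}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\qn}{\mathfrak q(n)}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\newcommand{\oo}{{\circ}}
\newcommand{\xx}{{\times}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[Kostant cohomology and canonical bases of types $B/C$]
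{Kostant cohomology for queer Lie superalgebras and canonical bases of types $B/C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cohomology of the nilradical of a Borel subalgebra of $\qn$ with coefficients in a finite-dimensional irreducible module of arbitrary atypicality. For integer weights we prove parity vanishing and a subtraction-free formula, valid outside an explicit range of weights near zero, and at all weights when the highest weight has no zero entry. The formula specializes a two-variable polynomial with non-negative coefficients, two other specializations of which are the Kazhdan-Lusztig polynomials of types $B$ and $C$. For half-integer weights parity vanishing fails, and we express the cohomology, in every degree and every weight, through Khovanov's complex of an explicit tangle.
\end{abstract}

\subjclass[2020]{17B56, 17B10, 17B37}
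\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Kostant's theorem \cite{Ko} describes the cohomology $H^*(\n,L)$ of a finite-dimensional irreducible module over a semisimple Lie algebra, and Weyl's character formula is its Euler characteristic. For irreducible highest weight modules the same groups give the Kazhdan-Lusztig polynomials their homological meaning.

For the queer Lie superalgebra $\qn$ the Euler characteristic is well understood. The finite-dimensional irreducible characters were computed by Penkov and Serganova \cite{PS}. Brundan \cite{Br} expressed them for integer weights by a dual canonical basis of type $B$. Cheng, Kwon and Wang \cite{CKW}, building on \cite{CK}, did so for half-integer weights by one of type $C$. Brundan and Davidson \cite{BD} then described the half-integer blocks by arc algebras.

Much less is known about the cohomology itself. Typical modules behave as in Kostant's theorem (cf.~\cite{Pe}), and degrees one and two with trivial coefficients are treated in \cite{Ga}; see \cite{Co} for the basic classical superalgebras. For an atypical $\qn$-module the cohomology is in general infinite-dimensional, and it cannot be read off from the canonical basis, already for $n=2$. In \cite[Remark A.3]{CKW} the hope is expressed for a two-parameter Kazhdan-Lusztig theory with a homological interpretation.

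\subsection{}
The goal of this paper is to establish Kostant's theorem for atypical $\qn$-modules. Let $m_{\mu\la}(q)$ be the Poincar\'e polynomial of the weight space $H^*(\n,L(\la))_\mu$, counted in irreducible modules over the Cartan subalgebra. In Section~\ref{sec:words} we attach to $\la$ a diagram $D$, and to $\mu$ a word $w$ and an integer $d(\mu)$. A recursion without subtractions defines a polynomial $P_D(w;q,u)\in\Z_+[q^{\pm1},u]$.

Our first main result (Theorem~\ref{thm:int}) states that for integer weights
\[
m_{\mu\la}(q)=q^{d(\mu)}P_D(w;q,q^2),
\]
and that each weight space lives in degrees of a single parity. This holds for all $\mu$ if $\la$ has no zero entry. If $\la$ has a zero entry, it holds unless $\la$ has two entries $\pm a$ with $0<a\le n$ and $\mu$ has two entries $\pm b$ with $0\le b\le n$. Thus it gives the whole cohomology of the trivial module and of every polynomial module, and it applies to every $\la$ at the weights $\mu$ away from zero. Some restriction is necessary, since parity vanishing fails for $\la=(1,0,-1)$ and $\mu=0$.

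\subsection{}
The second variable connects the cohomology with the canonical bases. For weights without zero entries, the polynomial $q^{d(\mu)}P_D(w;q,u)$ has the following meanings (Theorems~\ref{thm:int} and \ref{thm:KL}, and Proposition~\ref{prop:bound}).
\[
\begin{array}{l|l}
u=q^2 & \text{Kostant cohomology for integer weights}\\
u=q & \text{an upper bound for Kostant cohomology for half-integer weights}\\
u=-q & \text{the Kazhdan-Lusztig polynomial of type $B$ in \cite{Br}}\\
u=-q^2 & \text{the Kazhdan-Lusztig polynomial of type $C$ in \cite{CKW}}
\end{array}
\]
Moreover $P_D(w;q,u)$ is itself determined by Kostant cohomology (Corollary~\ref{cor:shift}). This provides, for these finite-dimensional modules, a two-parameter theory with a homological interpretation. We do not claim that $u$ is the covering parameter suggested in \cite{CKW}.

\subsection{}
For half-integer weights the upper bound is not always attained. Our second main result (Theorem~\ref{thm:half}) gives the exact answer for all $\la$ and $\mu$. Up to an explicit shift,
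\[
m_{\mu\la}(q)=\sum_i q^i\dim\Ext^i\big(L_{\min},\,T_wL(D)\big),
\]
where $L_{\min}$ and $L(D)$ are irreducible modules over generalized Khovanov arc algebras, and $T_w$ is the complex of a tangle read off from $w$. Here the answer is an explicit complex, and not a closed combinatorial formula.

We leave open the range of integer weights excluded above, and we prove nothing new about infinite-dimensional irreducible modules.

\subsection{}
Removing a cup by a translation functor and splitting long exact sequences by parity is the method of Enright and Shelton \cite{ES}, and our recursion extends that of Lascoux and Sch\"utzenberger \cite{LS}. The diagrams come from \cite{Br,BS4}, and the complexes of tangles from \cite{Kh,BS2}. For $\qn$ one must also handle non-dominant atypical pairs, repeated entries, and the reflection of a pair at zero. It is this reflection which $u$ records.

The paper is organized as follows. Section~\ref{sec:words} defines the polynomials and recalls the canonical bases. Section~\ref{sec:local} derives local relations for $\n$-cohomology. Section~\ref{sec:int} treats integer weights, Section~\ref{sec:KL} makes the comparison with canonical bases, and Section~\ref{sec:half} treats half-integer weights.

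\vspace{.2cm}\noindent{\bf Notation.} The ground field is $\C$, and $\Z_+$ is the set of non-negative integers. Laurent polynomials are compared coefficientwise. A Laurent polynomial \emph{has one parity} if all its exponents are congruent modulo $2$. Modules are supermodules, semisimple over the even Cartan subalgebra, and multiplicities ignore the parity change.

\section{Weights, words and canonical bases}\label{sec:words}

\subsection{Representations of $\qn$}
We follow \cite[Chapter 2]{CW}. Let $\h=\h_{\bar0}\oplus\h_{\bar1}$ be the standard Cartan subalgebra of $\mf g=\qn$, let $\mf b=\h\oplus\n$ be the standard Borel subalgebra, and let $V=\C^{n|n}$. All weights lie in $\Z^n$ (the \emph{integer case}) or all lie in $(\hf+\Z)^n$ (the \emph{half-integer case}). Other finite-dimensional irreducible modules are typical.

Let $z(\mu)$ be the number of zero entries of $\mu$. The irreducible $\h$-module $W_\mu$ of weight $\mu$ has dimension $2^{\lceil (n-z(\mu))/2\rceil}$. It induces the Verma module $\Delta(\mu)$, with irreducible quotient $L(\mu)$. Let $\La^+$ be the set of weakly decreasing weights in which only $0$ may be repeated. It labels the finite-dimensional irreducible modules.

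For a bounded complex $M$ of finite-dimensional $\mf b$-modules put
\[
m_\mu(M)=\sum_i\,[H^i(\n,M)_\mu:W_\mu]\,q^i,\qquad m_{\mu\la}=m_\mu(L(\la))\quad(\la\in\La^+).
\]
Each weight space of the cochain complex is finite-dimensional.

Put $\wt(\mu)=\sum_j\delta_{\mu_j}$, where the $\delta_a$ ($a>0$) are independent, $\delta_{-a}=-\delta_a$ and $\delta_0=0$. Two weights have the same central character exactly when $\wt$ agrees on them \cite{Sv}. Now $H^*(\n,M)_\mu$ is an Ext group of weight modules from $U(\mf g)\otimes_{U(\h_{\bar0}\oplus\n)}\C_\mu$, which is filtered by copies of $\Delta(\mu)$. Together with the weights of cochains, this gives
\begin{equation}\label{eq:CO}
m_{\la\la}=1,\qquad m_{\mu\la}=0\ \text{ unless }\wt(\mu)=\wt(\la)\text{ and }\mu\le\la,
\end{equation}
where $\le$ is the dominance ordering. We assume $\wt(\mu)=\wt(\la)$ from now on.

\subsection{Diagrams and words}
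The \emph{sites} are $1,2,\dots$ in the integer case, and $\hf,\frac32,\dots$ in the half-integer case. Let $n_a$ be the number of entries of $\mu$ of absolute value $a$. Call $\mu$ \emph{alternating} if, at each site $a$, the entries $\pm a$ alternate in sign from left to right. We will see that $m_{\mu\la}=0$ otherwise.

A site with $n_a$ odd is a \emph{core}, positive or negative according to its first entry. The cores of an alternating weight depend only on $\wt(\mu)$. Put
\[
\inv(\mu)=\#\{j<l\mid \mu_j<\mu_l,\ \mu_j+\mu_l\neq0\},\qquad
d(\mu)=\inv(\mu)+\sum_{a\ge0}\Big\lfloor \frac{(n_a-1)^2}{4}\Big\rfloor .
\]

The \emph{diagram} $D$ of $\la\in\La^+$ consists of $z=z(\la)$ and an infinite sequence. The sequence has one letter for each non-core site $a$, namely $\xx$ if $\pm a$ occur in $\la$ and $\oo$ otherwise. Let $k$ be the number of letters $\xx$.

We say $D$ has a \emph{cup at $i$} if its letters in positions $i,i+1$ are $\xx\oo$. Then $D^{(i)}$ is obtained by deleting these two letters. If $z>0$ and $D$ begins with $\oo$, then $D^-$ is obtained by deleting this letter and lowering $z$ by one.

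The \emph{word} $w$ of an alternating $\mu$ begins with $Z^{\lfloor z(\mu)/2\rfloor}$. It continues, for each site $a$ in increasing order, with
\[
\begin{cases}
Z^r& \text{if } n_a=2r+1,\\
\oo&\text{if } n_a=0,\\
XZ^{r-1}&\text{if $n_a=2r>0$ and the first entry at $a$ is $a$},\\
YZ^{r-1}&\text{if $n_a=2r>0$ and the first entry at $a$ is $-a$}.
\end{cases}
\]
Positions in $w$ are counted without the letters $Z$. There are $k+\lfloor z/2\rfloor$ letters other than $\oo$. For instance $\la=(4,2,1,-1,-4)$ has $D=\xx\oo\xx\oo\cdots$, and $\mu=(-3,2,3,-2,2)$ has $w=\oo ZY\oo\cdots$.

\subsection{The recursion}\label{subsec:rec}
We write $P_D(w)$ for $P_D(w;q,u)$. A term indexed by an undefined diagram is zero. If $w_2$ contains no $Z$, then
\begin{equation}\tag{R1}
\begin{gathered}
P_D(w_1Z\oo w_2)=qP_D(w_1Xw_2)+q^{-1}P_D(w_1Yw_2),\\
P_D(w_1ZXw_2)=qP_D(w_1XZw_2),\qquad P_D(w_1ZYw_2)=q^{-1}P_D(w_1YZw_2).
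\end{gathered}
\end{equation}
In the other rules $w_1,w_2$ contain no $Z$, and $w_1$ has length $i-1$:
\begin{align}
P_D(w_1X\oo w_2)&=qP_D(w_1\oo Xw_2)+P_{D^{(i)}}(w_1w_2),\tag{R2}\\
P_D(w_1\oo Yw_2)&=qP_D(w_1Y\oo w_2)+qP_{D^{(i)}}(w_1w_2),\tag{R3}\\
P_D(w_1XYw_2)&=P_D(w_1YXw_2)+P_{D^{(i)}}(w_1Zw_2),\tag{R4}\\
P_D(Yw_2)&=uP_D(Xw_2)+qP_{D^-}(w_2)\qquad(z\text{ even}),\tag{R5}\\
P_D(w_1\oo w_2)&=q^{x-y}P_{D^-}(w_1w_2)\qquad(z\text{ odd}).\tag{R6}
\end{align}
In (R6), $w_1$ consists of $x$ letters $X$ and $y$ letters $Y$. The initial values are these: $P_D(w)=1$ if $k=z=0$, and $P_D(w)=0$ if $w$ has no $Z$ and some $X$ lies to the right of every $\xx$ of $D$.

Call $(D,w)$ \emph{tame} if at least one of the following holds:
\begin{itemize}
\item[(a)] $z=0$;
\item[(b)] $D$ has no cup at any $i<k+z$;
\item[(c)] $w$ begins with $2k+z$ letters $\oo$.
\end{itemize}
There are $n-2k-z$ cores. Hence (b) holds if $\la$ has no two entries $\pm a$ with $0<a\le n$, and (c) holds if $\mu$ has no two entries $\pm b$ with $0\le b\le n$.

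For a tame pair we apply the rules in the following order.
\begin{enumerate}
\item If $w$ contains a $Z$, apply (R1) to the last $Z$.
\item Otherwise, if $z$ is odd, apply (R6).
\item Otherwise, if $w$ contains a $Y$, apply (R3), (R4) or (R5) to the first $Y$. If only (c) holds, then after (R5) move the new $X$ to position $2k+z+1$ by (R2) before going on.
\item Otherwise use an initial value, or apply (R2) to the last $X$.
\end{enumerate}

Let $|D|$ be the sum of the positions of the letters $\xx$. Let $|w|$ be the sum of the positions of the letters $X,Y,Z$, where a $Z$ gets the position of the last other letter before it (or $0$). Put $c_0=0$, $c_z=c_{z-1}+\lfloor z/2\rfloor+z+1$, and $\epsilon(D,w)=|D|+|w|+c_z$.

\begin{prop}\label{prop:rec}
For a tame pair this procedure terminates, and gives $P_D(w)\in\Z_+[q^{\pm1},u]$. Whenever {\rm(R6)} is used, $D$ has no cup at $1,\dots,x+y$. At $u=q^2$, all exponents on the right side of each rule used are congruent to the value of $\epsilon$ on its left side.
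\end{prop}

\begin{proof}
Conditions (a) and (b) pass to $D^{(i)}$ and $D^-$, since a new cup appears at most one place further left while $k+z$ drops by one.

Suppose (c) holds. The first $2k+z$ positions are entered only by one $Y$ at a time, which then returns as an $X$. Every term indexed by $D^{(i)}$ or $D^-$ has lost that letter and two positions or one, respectively. So it again satisfies (c).

For fixed $D$, step (1) moves a $Z$ to the right or removes it. Step (3) moves the first $Y$ to the left or removes it. Step (4) moves an $X$ to the right, until it has passed every $\xx$. Termination follows by induction on $k+z$.

In (R6) we have $x+y\le k+(z-1)/2<k+z$, which gives the second claim in case (b). In case (c) the word $w_1$ is empty.

For the last claim, passing to $D^{(i)}$ changes $|D|$ by $i$ modulo $2$. It changes $|w|$ by $i$, $i+1$, $i$ modulo $2$ in (R2), (R3), (R4), respectively. Deleting the first position lowers $|D|$ by $k$ and $|w|$ by $k+\lfloor z/2\rfloor$, which is accounted for by $c_z$. The other terms are immediate.
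\end{proof}

\subsection{Canonical bases}\label{subsec:CB}
We recall the quantum wedge spaces of \cite[Section 3]{Br} and \cite[Sections 2, 3]{CKW}. The parameter is $v$ in type $C$ (half-integer case), and $t$ with $v=t^2$ in type $B$ (integer case). The generators $e_a$ satisfy
\begin{gather}
e_ae_a=0\quad(a\ne0),\qquad e_ae_b=-v\,e_be_a\quad(a>b,\ a+b\neq0),\label{eq:w1}\\
e_{a+1}e_{-a-1}+v(e_ae_{-a}+e_{-a}e_a)+v^2e_{-a-1}e_{a+1}=0\quad(a>0),\label{eq:w2}\\
e_{1/2}e_{-1/2}+v^2e_{-1/2}e_{1/2}=0\ \ (C),\qquad
e_1e_{-1}+te_0e_0+t^4e_{-1}e_1=0\ \ (B).\label{eq:w3}
\end{gather}
Put $N_\mu=e_{-\mu_1}\cdots e_{-\mu_n}$. For $\la\in\La^+$ let $U_\la$ be the unique bar-invariant vector congruent to $N_\la$ modulo the span of the $N_\kappa$ ($\kappa\in\La^+$) over $t\Z[t]$, respectively $v\Z[v]$. The cited papers label it by $(-\la_n,\dots,-\la_1)$.

Let $\ell_{\mu\la}$ be the Kazhdan-Lusztig polynomials, that is, the coefficients of the dual canonical basis of the tensor space. Let $\bar\ell_{\mu\la}$ be obtained by inverting the variable. The duality between the two bases gives
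\begin{equation}\label{eq:NU}
N_\mu=\sum_{\la\in\La^+}\bar\ell_{\mu\la}\,U_\la .
\end{equation}
Here $\bar\ell_{\la\la}=1$, and $\bar\ell_{\mu\la}=0$ unless $\mu\le\la$.

The Chevalley generator $F_a$ attached to the sites $a,a+1$ commutes with the bar involution. It acts by
\begin{equation}\label{eq:Fa}
F_aN_\nu=\sum_{j:\ \nu_j\in\{a+1,-a\}}v^{s_j}N_{\nu-\ep_j},
\end{equation}
where $s_j=\#\{l<j\mid\nu_l\in\{a+1,-a\}\}-\#\{l<j\mid\nu_l\in\{a,-a-1\}\}$. In type $B$ there is also $F_0$, with $F_0e_{-1}=e_0$ and $F_0e_0=(t+t^{-1})e_1$. It acts on products by the same rule, with a factor $t^{\pm2}$ for each $e_{\mp1}$ to the left.

For $a\ge0$, let $\mathsf F_aL(\la)$ be the summand of $V\otimes L(\la)$ with central character $\wt(\la)+\delta_{a+1}-\delta_a$. We use the character formulae of \cite[Theorem 4.52]{Br} and \cite[Theorem 5.3]{CKW}, together with their compatibility with translation functors (\cite[Section 4]{Br}, \cite[Proposition 5.8]{CKW}), in the following form.

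\begin{thm}\label{thm:known}
For $\la,\kappa\in\La^+$, the multiplicity $[\mathsf F_aL(\la):L(\kappa)]$ is a non-zero scalar times the value at $1$ of the coefficient of $U_\la$ in $F_aU_\kappa$.
\end{thm}

\section{Local relations for $\n$-cohomology}\label{sec:local}

\subsection{Exchanging two entries}
Let $\mf p_j\supset\mf b$ be the minimal parabolic subalgebra for the positions $j,j+1$. Let $V_j=\C^{2|2}$ be the natural module of its Levi factor $\mf q(2)$, regarded as a $\mf p_j$-module.

\begin{lem}\label{lem:swap}
Let $M$ be a bounded complex of finite-dimensional $\mf p_j$-modules, and suppose $\mu_j+\mu_{j+1}\ne0$. If $\mu_j=\mu_{j+1}$, then $m_\mu(M)=0$. If $\mu_j>\mu_{j+1}$, then exchanging these entries multiplies $m_\mu(M)$ by $q$.
\end{lem}

\begin{proof}
First let $n=2$ and $M=L(a,b)$ with $a+b\neq0$. Then $\n$ is abelian, spanned by an even $y$ and an odd $\bar y$. The bracket of $\bar y$ with the opposite odd root vector acts by $a+b$, so $M$ is free over $\C[\bar y]/(\bar y^2)$. Hence $H^*(\n,M)=H^*(\C y,M^{\bar y})$. This lives in degrees $0$ and $1$, with equal dimensions.

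By \eqref{eq:CO} its weights are $(a,b)$ and $(b,a)$. Thus $H^0$ has weight $(a,b)$, and $H^1$ has weight $(b,a)$. By long exact sequences, the lemma holds for finite-dimensional $\mf q(2)$-modules, with cohomology in degree $0$ when $\mu_1>\mu_2$ and in degree $1$ when $\mu_1<\mu_2$.

In general use the Hochschild-Serre spectral sequence for the nilradical of $\mf p_j$. By the case just treated, it has a single column at the weight $\mu$.
\end{proof}

So for a complex $M$ of $\mf g$-modules, $m_\mu(M)=0$ unless $\mu$ is alternating. Also $q^{-d(\mu)}m_\mu(M)$ is unchanged when we exchange adjacent entries of different absolute values. We use this freely to bring entries together, and we display only the entries concerned.

\subsection{Filtrations}
Let $E$ be a finite-dimensional $\mf b$-module. The weight $\nu$ part of the cochain complex of $M\otimes E$ has a filtration by $\h$-stable subcomplexes with subquotients
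\begin{equation}\label{eq:filt}
C^*(\n,M)_{\nu-\eta}\otimes E_\eta ,
\end{equation}
the higher weights $\eta$ giving the subcomplexes.

\begin{lem}\label{lem:parity}
Let a finite-dimensional complex with Poincar\'e polynomial $f$ be filtered, with subquotients having Poincar\'e polynomials $f_1,\dots,f_r$, the first belonging to a subcomplex. Then
\[
f_s\le f+q^{-1}\sum_{j<s}f_j+q\sum_{j>s}f_j .
\]
Equality holds if the right side has one parity, or at most one non-zero summand.
\end{lem}

\begin{proof}
Let $C_{s-1}\subset C_s\subset C$ be the steps of the filtration. Use the exact sequences
\begin{gather*}
H^{i-1}(C/C_s)\to H^i(C_s)\to H^i(C),\\
H^i(C_s)\to H^i(C_s/C_{s-1})\to H^{i+1}(C_{s-1}).
\end{gather*}
Under either hypothesis these are short exact, and the Poincar\'e polynomials of $C_{s-1}$ and $C/C_s$ are the sums of the corresponding $f_j$.
\end{proof}

\begin{lem}\label{lem:slide}
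Let $M$ be a bounded complex of finite-dimensional $\mf g$-modules. Let $\mu$ be alternating with $\{\mu_j,\mu_{j+1}\}=\{a,-a\}$, where $a=0$ or $n_a\ge3$. Let $\mu^\pm$ be obtained by replacing these two entries by $\pm(a+1,-a-1)$. Then
\[
m_\mu(M)\le q\,m_{\mu^+}(M)+q^{-1}m_{\mu^-}(M).
\]
Equality holds if the right side has one parity, or if one of its summands is zero.
\end{lem}

\begin{proof}
Let $a=0$. By Lemma~\ref{lem:swap}, $M\otimes S^2(V_j)$ has no cohomology at $(1,1)$. The subquotients \eqref{eq:filt} belong to $\mu^-,\mu,\mu^+$, with $\dim E_\eta=2,4,2$. Apply Lemma~\ref{lem:parity}, noting that $\dim W_{\mu^\pm}=2\dim W_\mu$.

Let $a>0$, and consider $M\otimes V_j$. At the weight $(a+1,-a)$ the subquotients belong to $(a,-a)$ and $\mu^+$, in this order. At $(-a,a+1)$ they belong to $\mu^-$ and $(-a,a)$. The two total Poincar\'e polynomials differ by the factor $q$, by Lemma~\ref{lem:swap}.

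One of $(a,-a)$, $(-a,a)$ gives $\mu$. The other gives a weight which is not alternating, since $n_a\ge3$. So one filtration computes the total polynomial, and Lemma~\ref{lem:parity} applied to the other gives the claim.
\end{proof}

Place the pair of Lemma~\ref{lem:slide} to the left of all entries at the site $a+1$. Suppose there are $r_+$ positive and $r_-$ negative entries at that site. Moving the pair changes $\inv$ by $(n_a-2)-2r_+$. It changes the sum in the definition of $d$ by $-(n_a-2)+r_++r_-$. Therefore
\begin{equation}\label{eq:dslide}
d(\mu^\pm)=d(\mu)+r_--r_+ .
\end{equation}
If the site $a+1$ is occupied, only one of $\mu^\pm$ is alternating. It follows that $q^{-d(\mu)}m_\mu(M)$ is unchanged when the pair slides onto a core. When it slides onto a non-core site, Lemma~\ref{lem:slide} takes the form (R1).

\subsection{Translation of irreducible modules}
We define a partial map $\la\mapsto\la'$ on $\La^+$ in three situations.
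\begin{itemize}
\item[(i)] Let $a>0$. Suppose that $a$ is a positive core and $a+1$ is not a core, or that $a+1$ is a negative core and $a$ is not a core. Then $\la'$ is obtained by exchanging the contents of the two sites.
\item[(ii)] Let $a>0$, and suppose neither $a$ nor $a+1$ is a core. If these sites carry $\xx\oo$, replace the entry $a$ by $a+1$. Otherwise $\la'$ is undefined.
\item[(iii)] Let $a=0$, and suppose $1$ is not a core. If $z(\la)>0$ and the site $1$ carries $\oo$, replace the first zero by $1$. Otherwise $\la'$ is undefined.
\end{itemize}
The diagram of $\la'$ is $D$, $D^{(i)}$, $D^-$, respectively. In each situation $\la\mapsto\la'$ is a bijection onto the elements of $\La^+$ with central character $\wt(\la)+\delta_{a+1}-\delta_a$.

\begin{lem}\label{lem:trans}
We have $F_aU_{\la'}=U_\la$. If $\la'$ is undefined, then $\mathsf F_aL(\la)=0$. Otherwise $\mathsf F_aL(\la)$ is a direct sum of $2\dim W_\la/\dim W_{\la'}$ copies of $L(\la')$, up to parity.
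\end{lem}

\begin{proof}
By \eqref{eq:Fa} and \eqref{eq:w1}, $F_aN_{\la'}$ equals $N_\la$ in situation (i). In situation (ii) it equals $N_\la+vN_\kappa$ with $\kappa\in\La^+$. In situation (iii) it equals $N_\la$ plus terms $(t+t^3)(-t^2)^rN_\kappa$ with $r\ge0$ and $\kappa\in\La^+$. Since $F_a$ commutes with the bar involution, $F_aU_{\la'}=U_\la$.

By Theorem~\ref{thm:known}, $M=\mathsf F_aL(\la)$ is zero if $\la'$ is undefined, and otherwise all its composition factors are $L(\la')$. Write $\la'=\la+\ep_j$, and apply \eqref{eq:filt} with $E=V$ and $\nu=\la'$. Every other weight $\la'-\ep_l$ contributes nothing, by \eqref{eq:CO} or because it is not alternating. Hence $M_{\la'}\cong W_\la\otimes V_{\ep_j}$ as $\h$-modules.

As $\la'_j\ne0$, the $l$th standard generator of $\h_{\bar1}$ acts by zero on this space whenever $\la'_l=0$. So $M_{\la'}$ is a module over a non-degenerate Clifford algebra, and is semisimple. Its irreducible summands generate irreducible submodules of $M$, and these span $M$.
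\end{proof}

Let $a>0$. We apply \eqref{eq:filt} to $V\otimes L(\la)$ at a weight $\nu$ with $\wt(\nu)=\wt(\la)+\delta_{a+1}-\delta_a$. By \eqref{eq:CO} only the $\nu-\ep_j$ with $\nu_j\in\{a+1,-a\}$ contribute. The table lists the alternating ones, in the order of increasing $j$. It displays all entries at the sites $a$ and $a+1$.
\begin{equation}\label{eq:table}
\begin{array}{c|l|l|l}
&\nu&\mu&\tilde\mu\\ \hline
1&(a+1,-a)&(a,-a)&(a+1,-a-1)\\
2&(-a,a+1)&(-a-1,a+1)&(-a,a)\\
3&(-a,a+1,a,-a)&(-a-1,a+1,a,-a)&(-a,a+1,a,-a-1)\\ \hline
4&(a+1)&(a)&\\
5&(a+1,a,-a)&(a+1,a,-a-1)&\\
6&(-a,a+1,a)&(-a-1,a+1,a)&\\
7&(-a)&(-a-1)&\\
8&(a+1,-a,-a-1)&(a,-a,-a-1)&\\
9&(-a,-a-1,a+1)&(-a,-a-1,a)&
\end{array}
\end{equation}

In rows 4--9 we get $m_{\mu\la}=m_{\nu\la'}$ from Lemma~\ref{lem:trans}. Here $\mu$ and $\nu$ have the same word and the same $d$. So if $w$ has no $Z$, we may move the cores past the other sites without changing $D$, $w$ or $q^{-d(\mu)}m_{\mu\la}$. We call these \emph{core moves}.

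In rows 1--3, Lemmas~\ref{lem:parity} and \ref{lem:trans} give
\begin{equation}\label{eq:three}
m_{\mu\la}\le m_{\nu\la'}+q\,m_{\tilde\mu\la},
\end{equation}
with equality if the right side has one parity or if $\la'$ is undefined. The pair $(d(\nu)-d(\mu),\,d(\tilde\mu)-d(\mu))$ is $(0,0)$, $(1,0)$, $(0,-1)$ in the three rows. Thus \eqref{eq:three} takes the forms (R2), (R3), (R4), respectively.

\section{Kostant's theorem for integer weights}\label{sec:int}

\subsection{The main theorem}

\begin{thm}\label{thm:int}
Let $\la\in\La^+$ and $\mu$ be integer weights. Then $H^*(\n,L(\la))_\mu=0$ unless $\mu$ is alternating and $\wt(\mu)=\wt(\la)$. In that case let $D$ be the diagram of $\la$ and $w$ the word of $\mu$, and suppose $(D,w)$ is tame. Then
\[
\sum_i\,[H^i(\n,L(\la))_\mu:W_\mu]\,q^i=q^{d(\mu)}P_D(w;q,q^2).
\]
In particular, $H^i(\n,L(\la))_\mu=0$ unless $i\equiv d(\mu)+\epsilon(D,w)\pmod2$.
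\end{thm}

\begin{proof}
The first assertion follows from \eqref{eq:CO} and Lemma~\ref{lem:swap}. For the formula we use induction along the procedure of Section~\ref{subsec:rec}, for all $n,\la,\mu$ at once. So we assume it for the pairs on the right side of the rule being applied. By Proposition~\ref{prop:rec} that side has one parity. Hence the inequalities of Section~\ref{sec:local} which we use are equalities.

Consider first the initial values. If $k=z=0$, then $\mu$ is a permutation of $\la$, and Lemma~\ref{lem:swap} applies. Suppose an $X$, at the site $a$, lies to the right of every $\xx$. Rearrange $\mu$ so that it begins with the positive cores larger than $a$, followed by $a$. Then $\mu\not\le\la$, so $m_{\mu\la}=0$.

For (R1), slide a pair from the last site contributing a $Z$ (or from zero) across the following cores, and then onto the first non-core site. Lemma~\ref{lem:slide} and \eqref{eq:dslide} give (R1).

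In the remaining rules $w$ has no $Z$. By core moves we may assume that the cores lie to the right of all the sites involved. Then (R2), (R3) and (R4) follow from \eqref{eq:three}.

For (R5) and (R6) we use $\mathsf F_0$. Let
\[
g_{\mu\la}=2^{(z(\la)-z(\mu))/2}m_{\mu\la}
\]
be the Poincar\'e polynomial of $H^*(\n,L(\la))_\mu$ divided by $\dim W_\la$. By Lemma~\ref{lem:trans}, the Poincar\'e polynomial of $H^*(\n,\mathsf F_0L(\la))_\nu$ is $2\dim W_\la\cdot g_{\nu\la'}$.

Let $z$ be even, so that $\mu$ has no zero entry. Put $g'=g_{(1,0),\la'}$. Apply \eqref{eq:filt} and Lemma~\ref{lem:parity} to $V\otimes L(\la)$, first at $\nu=(1,0)$ and then at $\nu=(0,1)$. This gives
\[
g_{(0,0),\la}=g'+q\,g_{(1,-1),\la},\qquad g_{(-1,1),\la}=q\,g'+q\,g_{(0,0),\la}.
\]
The parity hypothesis holds in the first step by induction, and hence also in the second. Therefore $g_{(-1,1),\la}=q^2g_{(1,-1),\la}+2qg'$. Now $g'=2^{z/2-1}m_{(1,0),\la'}$, and the three weights $(-1,1)$, $(1,-1)$, $(1,0)$ have the same $d$. Dividing by $2^{z/2}$ gives (R5) with $u=q^2$.

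Let $z$ be odd, so that $\mu$ has exactly one zero entry. By Proposition~\ref{prop:rec}, $D$ has no cup at $1,\dots,x+y$. So \eqref{eq:three}, with $\la'$ undefined, lets us shift the letters of $w_1$ one place to the right, starting from the last. This costs the factor $q^{x-y}$, and leaves the site $1$ empty.

Let $\nu$ be obtained from the new weight $\mu$ by replacing $0$ by $1$. Only $\mu$ contributes to \eqref{eq:filt} at $\nu$, so $g_{\mu\la}=g_{\nu\la'}$. Since $z(\la)-z(\mu)=z(\la')-z(\nu)$ and $d(\nu)=d(\mu)$, we obtain (R6).
\end{proof}

\begin{rem}
Tameness cannot simply be dropped. Let $\la=(1,0,-1)$, so that $L(\la)=\mf{psq}(3)$ and $\mathsf F_0L(\la)=0$. Words $\oo X$ and $\oo Y$ then carry no cohomology. The filtrations in rows 1 and 2 of \eqref{eq:table} give $m_{(1,-1,0),\la}=q$ and $m_{(-1,1,0),\la}=q^2$.

By Lemma~\ref{lem:slide} and its proof, $m_{0\la}\le q+q^2$ and $m_{0\la}(-1)=0$. On the other hand $\mf{pq}(3)/\mf{psq}(3)$ is a trivial module, while $\mf{pq}(3)$ has no non-zero $\n$-invariant of weight $0$. So $H^1(\n,L(\la))_0\neq0$, and $m_{0\la}=q+q^2$.
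\end{rem}

\subsection{Highest weights without zero entries}
For a weight $\mu$ without zero entries and $r\in\Z_+$, let $\mu[r]$ be obtained by increasing all absolute values by $r$.

\begin{cor}\label{cor:shift}
Let $\la\in\La^+$ and an alternating $\mu$ be integer weights without zero entries. Then
\[
m_{\mu[r],\la[r]}=q^{d(\mu)}P_D(w;q,q^{2r+2})\qquad(r\ge0).
\]
Thus Kostant cohomology determines $P_D(w;q,u)$, and for $z=0$ the rules {\rm(R1)--(R5)} hold wherever they apply.
\end{cor}

\begin{proof}
Parity vanishing is now known for all words when $z=0$. So the cohomology satisfies the rules at every position. The shifted weights have diagram $\oo^rD$ and word $\oo^rw$, and there is no cup at $1,\dots,r$. By (R3), (R5) and (R2), replacing $\oo^rYw_2$ by $\oo^rXw_2$ costs the factor $q^r\cdot q^2\cdot q^r$. Hence the shifted family satisfies the recursion with $u=q^{2r+2}$. A polynomial in $u$ is determined by infinitely many values.
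\end{proof}

In one range the recursion can be solved in closed form. Match the letters $\xx$ and $\oo$ of $D$ as opening and closing brackets.

\begin{cor}\label{cor:closed}
Let $z=0$. Suppose the letters of $w$ other than $\oo$ are $Y$'s, in positions $b_1<\dots<b_k$, to the right of all matched letters of $D$. Then
\[
P_D(w)=\sum_{(i_1,\dots,i_k)}\ \prod_{j=1}^k q^{\,b_j-2j+2}\big(q^{-i_j}+u\,q^{\,i_j-2}\big).
\]
The sum is over the sequences such that $D$ has a cup at $i_1$, $D^{(i_1)}$ has a cup at $i_2$, and so on.
\end{cor}

\begin{proof}
Move the first $Y$ to position $1$ by (R3), turn it into $X$ by (R5), and move this back to position $b_1$ by (R2). There the polynomial vanishes. A cup at $i$ contributes $q^{b_1-i}P_{D^{(i)}}$ on the way in, and $uq^{b_1+i-2}P_{D^{(i)}}$ on the way out. In both terms the remaining letters move two places to the left. Now use induction on $k$.
\end{proof}

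The two terms for each cup are analogous to the multiplicity two found for Duflo-Serganova functors in \cite{GS}.

\section{Comparison with canonical bases of types $B$ and $C$}\label{sec:KL}

\begin{thm}\label{thm:KL}
Let $\la\in\La^+$ and an alternating $\mu$ have no zero entries, with $\wt(\mu)=\wt(\la)$. Then
\[
\bar\ell_{\mu\la}=
\begin{cases}
q^{d(\mu)}P_D(w;q,-q)\big|_{q=-t^2}&\text{in type }B,\\[2pt]
q^{d(\mu)}P_D(w;q,-q^2)\big|_{q=-v}&\text{in type }C.
\end{cases}
\]
\end{thm}

\begin{proof}
Put $q=-v$. We check that $q^{-d(\mu)}\bar\ell_{\mu\la}$ satisfies the recursion, by taking the coefficient of $U_\la$ in identities between the $N_\mu$; see \eqref{eq:NU}.

Relations \eqref{eq:w1} give the conclusions of Lemma~\ref{lem:swap}, and hence the initial values. Relation \eqref{eq:w2} reads
\[
N_{(a,-a)}+N_{(-a,a)}=qN_{(a+1,-a-1)}+q^{-1}N_{(-a-1,a+1)}.
\]
In the situation of Lemma~\ref{lem:slide} one term on the left vanishes. With \eqref{eq:dslide} this gives (R1).

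By \eqref{eq:Fa}, we have $F_aN_\nu=N_\mu+vN_{\tilde\mu}$ in rows 1--3 of \eqref{eq:table}, and $F_aN_\nu=N_\mu$ in rows 4--9. By Lemma~\ref{lem:trans} the coefficient of $U_\la$ in $F_aN_\nu$ is $\bar\ell_{\nu\la'}$, or zero if $\la'$ is undefined. This gives the core moves and (R2)--(R4).

It remains to check (R5). In type $C$, \eqref{eq:w3} gives it with $u=-v^2=-q^2$. In type $B$ we have $F_0N_{(1,0)}=N_{(0,0)}+(t+t^3)N_{(1,-1)}$. So \eqref{eq:w3} becomes
\[
N_{(-1,1)}=t^2N_{(1,-1)}-tF_0N_{(1,0)}.
\]
By Lemma~\ref{lem:trans} the last term involves only $U_\kappa$ with $z(\kappa)>0$. Thus (R5) holds with $u=t^2=-q$.
\end{proof}

\begin{example}
Let $n=2$, $\la=(r,-r)$ and $\mu=(-b,b)$, with integers $b>r\ge1$. Then $P_D(w)=q^{b-r}+uq^{b+r-2}$. So the cohomology lies in the degrees $b-r$ and $b+r$, whereas
\[
\bar\ell_{\mu\la}=(-t^2)^{b-r}-(-t^2)^{b+r-1}.
\]
Hence the polynomials of type $B$ are not Poincar\'e polynomials of Kostant cohomology, even up to signs.
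\end{example}

\section{Half-integer weights and tangles}\label{sec:half}

In this section all weights are half-integer weights, so $z=0$.

\subsection{An upper bound}
Let $M$ be a bounded complex of finite-dimensional $\mf g$-modules. By Lemma~\ref{lem:swap}, $M\otimes V_j$ has no cohomology at $(\hf,\hf)$. So \eqref{eq:filt} gives
\begin{equation}\label{eq:wall}
m_{(-\frac12,\frac12)}(M)=q\,m_{(\frac12,-\frac12)}(M).
\end{equation}

\begin{prop}\label{prop:bound}
For $\la\in\La^+$ and alternating $\mu$ we have $m_{\mu\la}\le q^{d(\mu)}P_D(w;q,q)$.
\end{prop}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:int}, keeping Lemma~\ref{lem:slide} and \eqref{eq:three} as inequalities, and using \eqref{eq:wall} for (R5).
\end{proof}

The inequality can be strict. For $\mu=(\hf,-\hf,\hf,-\hf)$, applying \eqref{eq:wall} to the middle entries shows that $m_{\mu\la}=0$. But $P_D(XZ\oo\cdots)\neq0$ for $D=\xx\xx\oo\oo\cdots$.

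\subsection{The complex of a word}
We recall results of \cite[Sections 3, 5]{BD}. Let $n$ be even. The half-integer BGG supercategory splits as $\mc O\oplus\Pi\mc O$, where $\mc O$ is a highest weight category with standard objects $\Delta(\mu)$.

There are exact biadjoint functors $\mc F_a,\mc E_a$ on $\mc O$, which are summands of $V\otimes-$ and $V^*\otimes-$. The module $\mc F_a\Delta(\mu)$ is filtered by the $\Delta(\mu+\ep_j)$ with $\mu_j\in\{a,-a-1\}$. The module $\mc E_a\Delta(\nu)$ is filtered by the $\Delta(\nu-\ep_j)$ with $\nu_j\in\{a+1,-a\}$. Each factor occurs once, with the higher weights as submodules.

Let $\mc C\subset\mc O$ be the subcategory of finite-dimensional modules. By \cite{BD} and \cite{BS4}, a block of $\mc C$ whose diagrams have $k$ letters $\xx$ is equivalent to the category of finite-dimensional modules over the arc algebra $K_k=K_k^{+\infty}$. The module $L(\la)$ corresponds to the irreducible module $L(D)$.

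Under these equivalences the functors which move a core become the identity. In situation (ii), $\mc F_a$ and $\mc E_a$ become the cap and cup functors of \cite{BS2},
\[
\cap_i:K_k\text{-mod}\to K_{k-1}\text{-mod},\qquad \cup_i:K_{k-1}\text{-mod}\to K_k\text{-mod}.
\]
The adjunction maps define the complexes of the two crossings:
\[
S_i=[\,\cup_i\cap_i\to\mathrm{Id}\,]\ \text{ in degrees }0,1,\qquad
S_i^-=[\,\mathrm{Id}\to\cup_i\cap_i\,]\ \text{ in degrees }-1,0.
\]

Let $w$ be a word with $s$ letters $Z$. Let $\widehat w$ be obtained by replacing each $Z$ by $YX$. Define $T_w$ as the following composite.
\begin{enumerate}
\item Replace the letters $Z$ by $YX$ one at a time, from right to left. Apply $\cup_i$ when the new letters occupy the positions $i,i+1$.
\item Sort $\widehat w$ into the order $Y\cdots YX\cdots X\oo\oo\cdots$ by adjacent exchanges. In the positions $i,i+1$, apply $S_i$ for $\oo Y\to Y\oo$ and for $XY\to YX$, and apply $S_i^-$ for $\oo X\to X\oo$.
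\end{enumerate}
Thus $T_w$ is Khovanov's complex of a tangle made of $s$ cups followed by a braid. Let $e(w)$ be the number of $Y$'s in $\widehat w$, minus $s$, minus the number of exchanges $XY\to YX$. Let $L_{\min}$ be the irreducible $K_{k+s}$-module with diagram $\xx\cdots\xx\oo\oo\cdots$.

\begin{thm}\label{thm:half}
Let $n\ge1$, let $\la\in\La^+$ be a half-integer weight, and let $\mu$ be alternating with $\wt(\mu)=\wt(\la)$. Then for all $i$,
\[
[H^{i+d(\mu)+e(w)}(\n,L(\la))_\mu:W_\mu]=\dim\Ext^i_{K_{k+s}}\big(L_{\min},\,T_wL(D)\big).
\]
All other weight spaces of $H^*(\n,L(\la))$ are zero.
\end{thm}

\begin{proof}
The last assertion follows from \eqref{eq:CO} and Lemma~\ref{lem:swap}.

\emph{Step 1: reductions.} Let $b$ exceed all $|\la_j|$ and $|\mu_j|$. Adjoin $b$ at the front of both weights, or $-b$ at the end. This changes none of $D$, $w$, $d(\mu)$. It does not change $m_{\mu\la}$ either. Indeed, cochains with that extreme coordinate involve only roots of the old $\qn$ and the extreme eigenspace of the module, which is irreducible over the Levi subalgebra.

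So we may assume that $n$ is even. We may also assume that, far to the right, there are $s$ pairs consisting of a negative core followed by a positive core.

Injective objects of $\mc O$ are filtered by dual Verma modules, which have no higher $\n$-cohomology. Hence, for a bounded complex $M$ in $\mc C$,
\[
m_\mu(M)=\sum_iq^i\dim\Hom_{D^b(\mc O)}(\Delta(\mu),M[i]).
\]
Call an object of $\mc O$ \emph{negligible} if these Hom spaces from it vanish for all such $M$. A Verma module whose weight is not alternating is negligible. By adjunction, $\mc E_a$ and $\mc F_a$ preserve negligible objects.

Put $p_M(w)=q^{-d(\mu)}m_\mu(M)$. In rows 4--9 of \eqref{eq:table}, the only factor of $\mc E_a\Delta(\nu)$ which is not negligible is $\Delta(\mu)$. So core moves through sites contributing no $Z$ preserve $p_M$. We use them below without comment, and display only the letters concerned.

\emph{Step 2: crossings.} In rows 1--3 of \eqref{eq:table}, $\mc E_a\Delta(\nu)$ has the submodule $\Delta(\tilde\mu)$ and the quotient $\Delta(\mu)$. Any other factor is negligible.

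Consider rows 2 and 3. The inclusion of $\Delta(\tilde\mu)$ is adjoint to a non-zero map $\phi:\mc F_a\Delta(\tilde\mu)\to\Delta(\nu)$. In row 2 the source is $\Delta(\nu)$, so $\phi$ is an isomorphism. In row 3 the source has the submodule $\Delta(-a,a+1,a+1,-a-1)$, with quotient $\Delta(\nu)$. This submodule is negligible, and $\phi$ kills it because its highest weight exceeds $\nu$. So in both rows $\phi$ is surjective with negligible kernel.

It follows that, up to negligible objects, $\Delta(\mu)$ is the cone of the unit $\Delta(\tilde\mu)\to\mc E_a\mc F_a\Delta(\tilde\mu)$. By adjunction, $m_\mu(M)=m_{\tilde\mu}(S_iM)$.

In row 1 we have $\mc F_a\Delta(\mu)\cong\Delta(\nu)$. So $\Delta(\tilde\mu)$ is the kernel of the surjective counit $\mc E_a\mc F_a\Delta(\mu)\to\Delta(\mu)$, and $m_{\tilde\mu}(M)=m_\mu(S_i^-M)$. Taking $d$ into account, we obtain
\begin{equation}\label{eq:cross}
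\begin{gathered}
p_M(\oo Y)=p_{S_iM}(Y\oo),\qquad p_M(XY)=q^{-1}p_{S_iM}(YX),\\
p_M(\oo X)=p_{S_i^-M}(X\oo).
\end{gathered}
\end{equation}

\emph{Step 3: cups.} Take the last site which contributes a $Z$. Move the cores to its right so that they follow it without gaps. By Lemma~\ref{lem:slide} and \eqref{eq:dslide} we can slide a pair from this site across cores without changing $p_M$. Slide it onto the negative core of the first unused pair from Step~1.

The weight is now $\nu$ of row 3. The map $\phi$ shows that $m_\nu(M)=m_{\tilde\mu}(\mc E_aM)$. Since $d(\nu)=d(\tilde\mu)+1$, we get
\begin{equation}\label{eq:cup}
p_M(Z)=q^{-1}p_{\cup_iM}(YX).
\end{equation}

\emph{Step 4: the sorted word.} We claim that $p_M(X^jYw_2)=q\,p_M(X^{j+1}w_2)$ when $w_2$ has no $Z$. For $j=0$ this is \eqref{eq:wall}. For $j>0$, \eqref{eq:cross} and induction give
\[
p_M(X^jYw_2)=p_{S_jM}(X^{j+1}w_2).
\]
The module $\mc F_a\Delta(a+1,a,-a,-a-1)$ is negligible. So the term $\cup_j\cap_jM$ contributes nothing, and the right side equals $q\,p_M(X^{j+1}w_2)$. This proves the claim.

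Combining it with \eqref{eq:cross} and \eqref{eq:cup}, we obtain
\[
q^{-d(\mu)}m_{\mu\la}=q^{e(w)}\,m_\kappa(T_wL(D)),
\]
where $\kappa$ is the smallest dominant weight of its block.

\emph{Step 5: the smallest weight.} The largest finite-dimensional quotient of $\Delta(\kappa)$ is $L_{\min}$. Thus $\Hom(\Delta(\kappa),-)=\Hom(L_{\min},-)$ on $\mc C$. It remains to see that injective objects of $\mc C$ have no higher $\n$-cohomology at dominant weights.

This vanishing holds for a typical irreducible module $L_0$, by Lemma~\ref{lem:swap}. It is preserved by tensoring with $V$ or $V^*$. This follows from \eqref{eq:filt}, since for dominant $\kappa$ the weight $\kappa\pm\ep_j$ is dominant or not alternating.

Now $L_0$ is projective and injective, and any irreducible $L$ embeds in $L_0\otimes(L_0^*\otimes L)$. The module $L_0^*\otimes L$ has integer weights, so it is a subquotient of a sum of tensor products of copies of $V$ and $V^*$. Tensoring with $L_0$ makes this subquotient an injective direct summand. So the injective hull of $L$ has the required vanishing, and the proof is complete.
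\end{proof}

\begin{example}
Let $\la=(\hf,-\hf)$ and $\mu=(-\frac32,\frac32)$. Then $w=\oo Y\oo\cdots$, $T_w=S_1$, $e(w)=1$ and $L(D)=L_{\min}$. The module $\cup_1\cap_1L_{\min}$ is the projective and injective cover of $L_{\min}$, so $S_1L_{\min}$ is its radical. Hence $m_{\mu\la}=q+q^2$.

These two classes cancel in the character formula, but both are visible in $\bar\ell_{\mu\la}=-v+v^3$. For the integer weights $(1,-1)$ and $(-2,2)$, which have the same diagram and word, Theorem~\ref{thm:int} gives $q+q^3$.
\end{example}

\end{document}
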